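\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title[]{The structure of monotone additive statistics on heavy-tailed semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
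A monotone additive statistic is a real function on a semigroup of probability measures on $\R$ that preserves the stochastic order and turns convolution into addition. Fritz, Mu and Tamuz determined these functions on the measures with a finite $p$-th moment. We treat all solid semigroups, meaning those whose membership is decided by the size of the tails. We show that the statistics split into a multiple of the expectation and two tail terms if and only if no exponential moment is finite throughout the semigroup. They are all affine if the semigroup is closed under geometric sums, and for finitely generated semigroups only then. We list them explicitly under every moment condition and every subexponential tail bound. On weak $L^p$, the tail terms are exactly the multiples of Banach limits of the normalized tails.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be a set of probability measures on $\R$ that is closed under convolution. A \emph{monotone additive statistic} on $\cS$ is a map $\varphi\colon\cS\to\R$ that is non-decreasing in the stochastic order and satisfies $\varphi(\mu\ast\nu)=\varphi(\mu)+\varphi(\nu)$. One can think of it as a way of pricing random payoffs, under which better payoffs cost more and the prices of independent payoffs add up. The expectation is the basic example. Which other examples exist depends on how heavy the tails in $\cS$ may be.

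Fritz, Mu and Tamuz \cite{FMT} proved that on the semigroup $\P^p$ of measures with a finite $p$-th moment, the only monotone additive statistics are the multiples of the expectation when $p\ge1$, and zero when $p<1$. They proved the first conclusion also under Cram\'er's condition, and the second for the semigroup $\P$ of all probability measures. They further found semigroups between $\P^1$ and $\P$ that carry statistics of a different kind, such as $\lim_n n\,\mu((n,\infty))$, and asked whether their examples on one of these semigroups are the only ones.

In this paper we replace these particular domains by an arbitrary semigroup defined through the size of tails. We prove that every monotone additive statistic has the form
\[
 c\cdot\text{expectation}\;+\;\text{right tail term}\;-\;\text{left tail term},
\]
unless some exponential moment is finite on the whole semigroup, in which case this is false. One might expect the tail terms to be linear in the tails. This turns out to be false in general, even inside $\P^1$. It is true for semigroups that are closed under geometric random sums, and this condition is necessary in the finitely generated case. As applications, we extend the results of \cite{FMT} from power moments to all moment conditions, find all statistics on weak $L^p$ and on every other subexponential class, and answer the question above.

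\subsection{Related literature}

Pomatto, Strack and Tamuz \cite{PST} showed that the expectation is the only monotone additive statistic, up to scale, on the measures that have all moments. Mu, Pomatto, Strack and Tamuz \cite{MPST} showed that on compactly supported measures, and on measures with an everywhere finite moment-generating function, the statistics are mixtures of normalized cumulant-generating functions. Whitmeyer extended the compactly supported case to random vectors \cite{Wh1}, and classified the additive statistics on $\P^p$ that are monotone in the convex order \cite{Wh2}. We know of no earlier classification on a semigroup that has non-zero tail terms.

Our starting point, Theorem~\ref{thm:A}, is an adaptation of Fritz's theory of preordered semirings \cite{Fr1,Fr2}, which was applied to compactly supported measures in \cite{Fr3}. The ideas of passing to fractions, refining the order to a total one, and sorting the total orders into logarithmic, tropical and infinitesimal types all come from there. The passage from such a comparison theorem to an integral formula appears in \cite{MPST}, and in an abstract form in the work of Haapasalo \cite{Ha}. The results of \cite{Fr2,Ha} assume a growth condition that fails for measures with an unbounded left tail, although it is restored for their fractions. We give a short direct proof in the form that we need. Our main contributions are Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D}. Two estimates in their proofs are adapted from \cite{FMT}, and we point them out where they occur.

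\section{Main definitions and results}

The right and left tails of $\mu\in\P$ are
\[
 \ov\mu(t)=\mu((t,\infty)),\qquad \un\mu(t)=\mu((-\infty,-t)).
\]
The stochastic order is given by $\mu\le\nu$ if $\ov\mu\le\ov\nu$ on $\R$. From now on we write convolution as a product, so that $\mu\nu=\mu\ast\nu$ and $\mu^k$ is a convolution power. If $X$ has law $\mu$, we write $\varphi(X)$ for $\varphi(\mu)$, and $\mu_+$ and $\mu_-$ for the laws of $X_+=X\vee0$ and $X_-=X\wedge0$.

A sub-semigroup $\cS\subseteq\P$ is \emph{solid} if it contains the point masses and
\[
 \mu,\nu\in\cS,\quad \mu_-\le\rho\le\nu_+\qquad\Longrightarrow\qquad\rho\in\cS .
\]
Examples are $\P$, $\P^p$, the Cram\'er class, the compactly supported measures $\P_c$, and the laws of the elements of an Orlicz or Lorentz space. Solid semigroups are convex (Lemma~\ref{lem:solid}). We discuss semigroups that are not solid in Section~\ref{sec:nonsolid}.

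For $\alpha\le\delta_{-1}$ and $\beta\ge\delta_1$, the set
\[
 \cS(\alpha,\beta)=\{\mu\in\P:\ \alpha^k\le\mu\le\beta^k\text{ for some }k\ge1\}
\]
is a solid semigroup, and we call such semigroups \emph{finitely generated}. Any $\mu_1,\dots,\mu_n$ in a solid $\cS$ lie in some $\cS(\alpha,\beta)\subseteq\cS$: take $\alpha=\delta_{-1}\prod_i(\mu_i)_-$ and $\beta=\delta_1\prod_i(\mu_i)_+$.

For real $b\ne0$ let $K_b(\mu)=\frac1b\log\int\ee^{bx}\,\dd\mu(x)$. Let $K_0=\E$ be the expectation, and let $K_{-\infty}$ and $K_\infty$ be the infimum and supremum of the support. A monotone additive statistic $\xi$ is \emph{elementary with exponent} $a\in[-\infty,\infty]$ if
\begin{equation}\label{eq:elem}
 \xi\big(p\mu+(1-p)\nu\big)=K_a\big(p\,\delta_{\xi(\mu)}+(1-p)\,\delta_{\xi(\nu)}\big)
\end{equation}
for all $\mu,\nu$ and $0<p<1$. The same formula then holds for all finite mixtures. Exponent $0$ means that $\xi$ is affine, a real exponent $a\neq0$ means that $\ee^{a\xi}$ is affine, and exponent $\pm\infty$ means that $\xi$ takes mixtures to maxima or minima. Let $\Xi(\alpha,\beta)$ be the set of pairs $(\xi,a)$ such that $\xi$ is elementary with exponent $a$ on $\cS(\alpha,\beta)$ and $\xi(\beta)-\xi(\alpha)=1$. We give it the topology of pointwise convergence.

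Our first result makes no assumption on the tails.

\begin{maintheorem}\label{thm:A}
Let $\cS$ be a solid semigroup. A map $\varphi\colon\cS\to\R$ is a monotone additive statistic if and only if for every $\cS(\alpha,\beta)\subseteq\cS$ there is a finite Borel measure $m$ on $\Xi(\alpha,\beta)$ such that
\begin{equation}\label{eq:rep}
 \varphi(\mu)=\int\xi(\mu)\,\dd m(\xi,a)\qquad\text{for all }\mu\in\cS(\alpha,\beta).
\end{equation}
\end{maintheorem}

We call $\cS$ \emph{heavy-tailed} if for every real $b\ne0$ some $\mu\in\cS$ has $\int\ee^{bx}\,\dd\mu(x)=\infty$. The Cram\'er class is heavy-tailed, and hence so is every larger semigroup. A \emph{right tail statistic} is an additive map $\tau\colon\cS\to\R$ such that $\tau(\mu)\le\tau(\nu)$ whenever $\ov\mu(t)\le\ov\nu(t)$ for all large $t$. Such a map is monotone and non-negative. It vanishes on laws that are bounded above, and so it is translation invariant. \emph{Left tail statistics} are defined in the same way using $\un\mu$, and their negatives are monotone.

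\begin{maintheorem}\label{thm:B}
For a solid semigroup $\cS$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\cS$ is heavy-tailed.
\item The monotone additive statistics on $\cS$ are exactly the maps
\begin{equation}\label{eq:split}
 \varphi=c\,\E+\tau_+-\tau_-,
\end{equation}
where $c\ge0$, $\tau_+$ is a right tail statistic and $\tau_-$ is a left tail statistic. The first term is absent unless $\cS\subseteq\P^1$.
\end{enumerate}
In this case $c$, $\tau_+$ and $\tau_-$ are determined by $\varphi$.
\end{maintheorem}

We next identify the tail terms. We say that $\cS$ is \emph{closed under geometric sums} if $\sum_{n\ge0}(1-q)q^n\mu^n\in\cS$ for all $\mu\in\cS$ and $0<q<1$. Let $E_+$ be the vector space of real sequences $s=(s_n)_{n\ge0}$ such that $s_n=O(\ov\mu(n))$ as $n\to\infty$ for some $\mu\in\cS$. Define $E_-$ likewise using $\un\mu$. A linear functional $L$ on $E_\pm$ is \emph{invariant} if it is non-negative on eventually non-negative sequences and is unchanged by the shift $(\mathsf Ts)_n=s_{n+1}$. We write $L(\ov\mu)$ for its value at $(\ov\mu(n))_n$.

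\begin{maintheorem}\label{thm:C}
Let $\cS$ be a solid semigroup.
\begin{enumerate}[label=(\roman*)]
\item If $\cS$ is closed under geometric sums, then every monotone additive statistic is affine, and has the form
\begin{equation}\label{eq:linear}
 \varphi(\mu)=c\,\E[\mu]+L_+(\ov\mu)-L_-(\un\mu)
\end{equation}
with $c$ as in Theorem~\ref{thm:B} and invariant functionals $L_\pm$ on $E_\pm$.
\item If $\cS$ is closed under the scaling $X\mapsto2X$, then every map of this form is a monotone additive statistic.
\item If $\cS$ is finitely generated and all its monotone additive statistics are affine, then $\cS$ is closed under geometric sums.
\end{enumerate}
\end{maintheorem}

Finally, we consider two standard ways of restricting tails. A \emph{weight} is a function $w\colon\R\to[1,\infty)$ that is non-increasing on $(-\infty,0]$ and non-decreasing on $[0,\infty)$. Let $\P^w=\{\mu:\int w\,\dd\mu<\infty\}$. A law $H$ on $[0,\infty)$ with tail $h=\ov H>0$ is \emph{subexponential} if $\ov{H^2}(t)/h(t)\to2$. Let $\P[h]$ be the set of laws whose two tails are $O(h)$. Recall that a \emph{Banach limit} is a positive, shift invariant linear functional on $\ell^\infty$ that takes the constant sequence $1$ to $1$.

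\begin{maintheorem}\label{thm:D}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $w$ be any weight for which $\P^w$ is a semigroup. The monotone additive statistics on $\P^w$ are exactly the maps
\[
 \varphi(\mu)=\int K_b(\mu)\,\dd\sigma(b),
\]
where $\sigma$ is a finite measure on $[-\infty,\infty]$ for which the integral converges absolutely for every $\mu\in\P^w$. In particular, suppose that $\liminf|x|^{-1}\log w(x)=0$ both at $\infty$ and at $-\infty$. Then they are the maps $c\,\E$ with $c\ge0$ if $|x|=O(w(x))$, and zero is the only one otherwise.
\item Let $h$ be a subexponential tail. The monotone additive statistics on $\P[h]$ are exactly the maps
\[
 \varphi(\mu)=c\,\E[\mu]+c_+\Lambda_+\!\left(\frac{\ov\mu(n)}{h(n)}\right)-c_-\Lambda_-\!\left(\frac{\un\mu(n)}{h(n)}\right),
\]
where $c,c_+,c_-\ge0$ and $\Lambda_\pm$ are Banach limits. The first term is absent if $\int_0^\infty h=\infty$.
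\end{enumerate}
\end{maintheorem}

The weights $1+|x|^p$ and $1$ give the results of \cite{FMT} on $\P^p$ and $\P$. Part (i) also covers logarithmic, stretched exponential and exponential moments, as well as different conditions on the two sides. In part (ii), the tail $h(t)=(1+t)^{-p}$ gives weak $L^p$ for any $p>0$. Lognormal and heavy Weibull tails are included too.

For a general solid semigroup our description is less explicit than this. Theorem~\ref{thm:A} works on one finitely generated piece at a time, and it specifies the elementary statistics by a functional equation rather than by a formula. Section~\ref{sec:nonaffine} shows that non-affine ones do occur on heavy-tailed semigroups.

\section{Proof of Theorem~\ref{thm:A}: Elementary statistics}\label{sec:A}

Reflecting $\cS$ and replacing $\varphi(X)$ by $-\varphi(-X)$ exchanges the two tails and changes the sign of exponents. Appeals to symmetry refer to this operation. We begin with a basic property of solid semigroups.

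\begin{lemma}\label{lem:solid}
Let $\cS$ be solid. If $\ov\rho=O(\ov\nu)$ and $\un\rho=O(\un\mu)$ at infinity for some $\mu,\nu\in\cS$, then $\rho\in\cS$. Moreover, $\cS$ is convex and is closed under conditioning on events of positive probability.
\end{lemma}

\begin{proof}
Suppose that $\ov\rho\le C\ov\nu$ eventually, and take an integer $k>C$. There is $T\ge0$ such that
\[
 \ov{\nu_+^k}(t)\ge1-(1-\ov\nu(t))^k\ge C\ov\nu(t)\ge\ov\rho(t)\qquad\text{for }t\ge T.
\]
Hence $\rho\le\nu_+^k\delta_T$. A lower bound follows by symmetry, and so $\rho\in\cS$. Conditioning increases tails by at most a constant factor. Any mixture of $\mu$ and $\nu$ lies between $\mu_-\nu_-$ and $\mu_+\nu_+$.
\end{proof}

We will use the following form of the Hahn--Banach theorem \cite[Chapter~4]{Go}, and refer to it as the \emph{extension theorem}. Suppose that every element of a preordered abelian group is bounded above by an element of a given subgroup. Then every monotone homomorphism from the subgroup to $\R$ extends to a monotone homomorphism on the group. The same holds for linear maps on preordered vector spaces.

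Let $\cS$ be solid. Its real linear span $A$ is a commutative algebra with unit $1=\delta_0$. Let $B$ be the localization of $A$ at $\cS$. Its elements are fractions $\kappa/\eta$ with $\kappa\in A$ and $\eta\in\cS$, and $\kappa/\eta=\kappa'/\eta'$ if $\kappa\eta'\zeta=\kappa'\eta\zeta$ for some $\zeta\in\cS$. Put
\begin{gather*}
 G=\{\mu/\nu:\mu,\nu\in\cS\},\qquad F=\{tx:t>0,\ x\in G\},\\
 I=\{\kappa/\eta\in B:\kappa(\R)=0\}.
\end{gather*}
Then $G$ is a group, and it is convex because $\cS$ is. So $F$ is closed under sums, products and inverses. Every element of the ideal $I$ has the form $t(x-y)$ with $t>0$ and $x,y\in G$.

A \emph{cone} is a subset $Q\subseteq I$ that contains $0$ and is closed under addition and under multiplication by $F$. It defines a preorder on $B$, in which $v\le v'$ if $v'-v\in Q$. This preorder is preserved by addition and by multiplication by $F$. Let $Q_0$ be the cone of all $\kappa/\eta\in I$ with $\kappa((t,\infty))\ge0$ for every $t$, and denote its preorder by $\le_0$. Clearing denominators shows that for $\mu,\nu\in\cS$,
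\begin{equation}\label{eq:cat}
 \nu/\mu\ge_0 1\quad\Longleftrightarrow\quad\nu\eta\ge\mu\eta\ \text{ for some }\eta\in\cS.
\end{equation}
Thus every monotone additive statistic extends, by $\varphi(\nu/\mu)=\varphi(\nu)-\varphi(\mu)$, to a $\le_0$-monotone homomorphism $G\to\R$.

\begin{lemma}\label{lem:separate}
Let $\cS=\cS(\alpha,\beta)$ and $x\in G$. If $\xi(x)>0$ for all $(\xi,a)\in\Xi(\alpha,\beta)$, then $x\ge_0 1$.
\end{lemma}

\begin{proof}
Suppose that $z=x-1\notin Q_0$. We construct $(\xi,a)$ with $\xi(x)\le0$.

By Zorn's lemma there is a cone $Q\supseteq Q_0$ that is maximal among the cones omitting $z$. We claim that $Q\cup-Q=I$. If $v\in I$ and $\pm v\notin Q$, then adjoining $v$ or $-v$ to $Q$ produces $z$. So $z=v_1+f_1v=v_2-f_2v$ with $v_i\in Q$ and $f_i\in F$. But then
\[
 z=\frac{f_2v_1+f_1v_2}{f_1+f_2}\in Q,
\]
a contradiction. In the rest of this proof $\le$ is the preorder of $Q$. It is total on $I$ and on $G$, and $x<1$.

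Let $u=\beta/\alpha$. Every $y\in G$ satisfies $u^{-k}\le y\le u^k$ for some $k\geq 1$. In particular $u>1$, since otherwise $x\ge1$. For $y\in G$ and $n\ge1$, let $k_n$ be the integer with $u^{k_n}\le y^n<u^{k_n+1}$. By H\"older's classical construction, $\xi(y)=\lim_nk_n/n$ is the unique monotone homomorphism $G\to\R$ with $\xi(u)=1$. It satisfies $\xi(x)\le0$, and it restricts to a monotone additive statistic on $\cS$. It remains to find an exponent for $\xi$. Let
\[
 d=u-1>0,\qquad r=\sup\{t\ge0:td\le ud\}\in[0,\infty].
\]

\emph{Case 1: $0<r<\infty$.} Here $ud$ lies between two positive multiples of $d$, and hence so does $u^jd$ for every integer $j$. Since $u^k-1=\sum_{j=0}^{k-1}u^jd$ and $1-u^{-k}=\sum_{j=1}^ku^{-j}d$, every $v\in I$ lies between two real multiples of $d$. Put $\ell(v)=\sup\{t\in\R:td\le v\}$. By totality,
\[
 (\ell(v)-\eps)d\le v\le(\ell(v)+\eps)d\qquad\text{for all }\eps>0,
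\]
so $\ell$ is a monotone linear functional on $I$ with $\ell(d)=1$. Multiplying these inequalities by $y\in G$ gives
\[
 \ell(yv)=\chi(y)\ell(v),\qquad\text{where }\chi(y)=\ell(yd).
\]
The map $\chi$ is affine, multiplicative and positive on $G$, and $\chi(u)=r$. Evaluating $\ell$ at $(y-1)(u-1)$ in two ways, we obtain
\[
 \chi(y)-1=(r-1)\,\ell(y-1).
\]
If $r\ne1$, this shows that the homomorphism $\log\chi/\log r$ is monotone, so it equals $\xi$. Then $\xi$ has exponent $\log r$. If $r=1$, then $\chi=1$, and the identity $yy'-1=y(y'-1)+(y-1)$ shows that $y\mapsto\ell(y-1)$ is a monotone homomorphism. It equals $\xi$, which therefore has exponent $0$.

\emph{Case 2: $r=\infty$.} Here $tu^jd\le u^{k-1}d$ for all $t>0$ and $j\le k-2$. Summing over $0\le j\le k-2$ gives $t(u^{k-1}-1)\le u^k-u^{k-1}$ for all $t>0$ and $k\ge1$. Equivalently,
\[
 u^{k-1}\le\theta u^k+(1-\theta)\qquad\text{for }0<\theta<1.
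\]
This also holds for $k=0$, since $u>1$. Now let $y\ge1$ and $0<p<1$. By the binomial formula,
\[
 (py+1-p)^n\ge p^ny^n+(1-p^n)\ge p^nu^{k_n}+(1-p^n)\ge u^{k_n-1}.
\]
Hence $\xi(py+1-p)\ge\xi(y)$, and equality holds because $py+1-p\le y$. Given $\mu,\nu\in\cS$, one of $\mu/\nu$ and $\nu/\mu$ can be taken as $y$. This yields \eqref{eq:elem} with $a=\infty$.

\emph{Case 3: $r=0$.} Here $ud\le td$ for all $t>0$. The argument of Case~2 then applies with $-Q$, $u^{-1}$ and $-\xi$ in place of $Q$, $u$ and $\xi$. So $\xi$ has exponent $-\infty$.
\end{proof}

We can now prove Theorem~\ref{thm:A}. The ``if'' direction holds because any two elements of $\cS$ lie in a common $\cS(\alpha,\beta)\subseteq\cS$. For the converse we may assume that $\cS=\cS(\alpha,\beta)$. Write $\Xi=\Xi(\alpha,\beta)$ and $u=\beta/\alpha$.

If $\alpha^k\le\mu\le\beta^k$, then $|\xi(\mu)|\le k$ on $\Xi$. The right side of \eqref{eq:elem} is jointly continuous in $a$, $\xi(\mu)$ and $\xi(\nu)$. So $\Xi$ is a closed subset of a product of compact intervals, and is compact. Each $x\in G$ defines a continuous function $\hat x(\xi,a)=\xi(x)$ on $\Xi$, and $\hat u=1$.

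If $\hat x\ge0$, then Lemma~\ref{lem:separate} gives $x^nu\ge_0 1$ for all $n$. Thus $n\varphi(x)+\varphi(u)\ge0$ for all $n$, and so $\varphi(x)\ge0$. It follows that $\hat x\mapsto\varphi(x)$ is a well defined monotone homomorphism on a subgroup of $C(\Xi)$ that contains $1$. By the extension theorem it extends to $C(\Xi)$. The extension is additive and monotone, hence linear, and the Riesz representation theorem provides $m$. This completes the proof of Theorem~\ref{thm:A}.

\medskip

We record what this says on $\P_c$. Let $\xi$ be elementary with exponent $a$, and put $\lambda=\xi(\delta_1)\ge0$. By additivity and monotonicity, $\xi(\delta_x)=\lambda x$. If $\lambda=0$, then $\xi$ vanishes on $\P_c$. If $\lambda>0$, then \eqref{eq:elem} gives $\xi=\lambda K_{a\lambda}$ on finitely supported laws, and hence on $\P_c$ by rounding up and down. So \eqref{eq:rep} implies
\begin{equation}\label{eq:Pc}
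 \varphi(\mu)=\int K_b(\mu)\,\dd\sigma(b)\qquad\text{for }\mu\in\P_c,
\end{equation}
where $\sigma$ is the image of the measure $\lambda\,\dd m$ under $(\xi,a)\mapsto a\lambda$. This recovers \cite[Theorem~1]{MPST}.

\section{Proof of Theorem~\ref{thm:B}: Splitting off the tails}

For a monotone additive statistic $\varphi$ on a solid semigroup, define
\begin{equation}\label{eq:tails}
\begin{aligned}
 \varphi_+(X)&=\lim_{M\to\infty}\varphi\big((X-M)_+\big),\\
 \varphi_-(X)&=-\lim_{M\to\infty}\varphi\big((X+M)_-\big).
\end{aligned}
\end{equation}
Both limits are monotone, finite and non-negative. The map $\varphi_+$ is translation invariant, and $\varphi_+(\mu)\le\varphi_+(\nu)$ if $\ov\mu\le\ov\nu$ eventually. So $\varphi_+$ is a right tail statistic as soon as it is additive. The symmetric statement holds for $\varphi_-$.

We first prove the decomposition for certain elementary statistics, and then show that no others enter \eqref{eq:rep}.

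\begin{lemma}\label{lem:elem}
Let $\xi$ be elementary with exponent $a$ on a solid semigroup $\cS$, and let $\lambda=\xi(\delta_1)$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda=0$ and $a>0$, then $\xi=\xi_+$ and $\xi_-=0$. If $\lambda=0$ and $a<0$, then $\xi=-\xi_-$ and $\xi_+=0$.
\item If $a=0$, then $\xi_\pm$ are additive and $\xi=\lambda\E+\xi_+-\xi_-$. Here $\cS\subseteq\P^1$ if $\lambda>0$, and the first term is absent if $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry, assume that $a>0$. The statistic $\xi$ is translation invariant, and for real $M\le M'$ we have
\[
 X\vee M\le X\vee M'\le(X\vee M)+(M'-M).
\]
So $\xi(X\vee M)=\xi((X-M)_+)$ does not depend on $M\in\R$. It therefore equals $\xi_+(X)$, and $\xi(X)\le\xi_+(X)$.

Now take $M$ with $p=\PP[X\ge M]>0$, and let $\rho$ be the law of $X$ conditioned on $X\ge M$. Then $\rho$ dominates the law of $X\vee M$. The law of $X$ is a mixture of elements of $\cS$ in which $\rho$ has weight $p$. So by \eqref{eq:elem},
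\[
 \xi(X)\ge\xi(\rho)+\frac{\log p}{a}\ge\xi_+(X)+\frac{\log p}{a},
\]
where $1/\infty=0$. Letting $M\to-\infty$ gives $\xi=\xi_+$. In particular $\xi$ vanishes on laws that are bounded above, so $\xi_-=0$.

(ii) For $M>0$ let $X_M=(X\wedge M)\vee(-M)$. The triples $(X,M,-M)$ and $(X_M,X\vee M,X\wedge(-M))$ are pointwise permutations of each other. Hence the averages of their three laws agree. Since $\xi$ is affine and equals $\lambda\E$ on $\P_c$, we get
\[
 \xi(X)=\lambda\E[X_M]+\xi\big((X-M)_+\big)+\xi\big((X+M)_-\big).
\]
If $\lambda>0$, applying this to $X_+$ and $X_-$ shows that $X$ is integrable. Letting $M\to\infty$ gives the formula for $\xi$.

On non-negative variables we have $\xi_+=\xi-\lambda\E$, which is additive. So for independent $X$ and $Y$,
\[
 \xi_+(X+Y)\le\xi_+(X_++Y_+)=\xi_+(X)+\xi_+(Y).
\]
For the reverse inequality, condition on the event $\{X,Y\ge-M\}$, and call its probability $p$. Under this conditioning $X+M$ and $Y+M$ are independent, and their laws dominate the original laws of $X_+$ and $Y_+$. Since $\xi_+$ is affine, non-negative and translation invariant, it follows that $\xi_+(X+Y)\ge p\,\xi_+(X_++Y_+)$. As $M\to\infty$ we have $p\to1$. So $\xi_+$ is additive, and by symmetry so is $\xi_-$.
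\end{proof}

\begin{lemma}\label{lem:sigma}
Let $\varphi$ be a monotone additive statistic on a heavy-tailed solid semigroup $\cS$. Then every finite measure $\sigma$ that satisfies \eqref{eq:Pc} is concentrated at $0$.
\end{lemma}

\begin{proof}
Given $b>0$, choose $X\ge0$ with law in $\cS$ and $\E[\ee^{bX}]=\infty$. The function $b'\mapsto K_{b'}(X\wedge n)$ is non-negative and non-decreasing, so
\[
 \varphi(X)\ge\varphi(X\wedge n)\ge\sigma([b,\infty])\,K_b(X\wedge n).
\]
The last factor tends to infinity with $n$, and thus $\sigma([b,\infty])=0$. Negative $b$ are handled by symmetry.
\end{proof}

We turn to Theorem~\ref{thm:B}. Suppose that $\cS$ is heavy-tailed. Every map of the form \eqref{eq:split} is clearly monotone and additive. Conversely, let $\varphi$ be a monotone additive statistic and let $\mu,\nu\in\cS$. Choose $\cS(\alpha,\beta)\subseteq\cS$ containing $\mu$ and $\nu$, and take $m$ from Theorem~\ref{thm:A}. Lemma~\ref{lem:sigma}, applied to the image of $\lambda\,\dd m$, shows that $m$-almost every $(\xi,a)$ has $\lambda=0$ or $a=0$. So Lemma~\ref{lem:elem} applies almost everywhere. By bounded convergence, $\varphi_\pm=\int\xi_\pm\,\dd m$ on $\cS(\alpha,\beta)$. Integrating the conclusions of Lemma~\ref{lem:elem} gives
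\[
 \varphi_\pm(\mu\nu)=\varphi_\pm(\mu)+\varphi_\pm(\nu),\qquad \varphi(\mu)=c\,\E[\mu]+\varphi_+(\mu)-\varphi_-(\mu),
\]
where $c=\int\lambda\,\dd m=\varphi(\delta_1)$, and $\mu\in\P^1$ if $c>0$. This proves \eqref{eq:split} with $\tau_\pm=\varphi_\pm$.

The decomposition is unique, since \eqref{eq:split} forces $c=\varphi(\delta_1)$ and $\tau_+(\mu)=\varphi(\mu_+)-c\,\E[\mu_+]$, and likewise for $\tau_-$.

If $\cS$ is not heavy-tailed, then $K_b$ is finite on $\cS$ for some real $b\ne0$. It is then a monotone additive statistic. It is not a multiple of the expectation on $\P_c$, so it does not have the form \eqref{eq:split}. This completes the proof of Theorem~\ref{thm:B}.

\section{Proof of Theorem~\ref{thm:C}: Affine statistics}

We start by relating affine tail statistics to invariant functionals. The two estimates in part (ii) of the next lemma follow the proof of \cite[Theorem~C]{FMT}.

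\begin{lemma}\label{lem:linear}
Let $\cS$ be solid.
\begin{enumerate}[label=(\roman*)]
\item Every affine right tail statistic has the form $\tau(\mu)=L(\ov\mu)$ for an invariant functional $L$ on $E_+$.
\item Suppose that for every $\mu\in\cS$ there is $\nu\in\cS$ with the following property. If $X,X'$ are independent with law $\mu$, then for each $\eps>0$ and each large enough $M$,
\begin{equation}\label{eq:jump}
 \PP[X>M,\ X'>M,\ X+X'>n]\le\eps\,\ov\nu(n)\quad\text{for all large }n.
\end{equation}
Then $\tau(\mu)=L(\ov\mu)$ is a right tail statistic for every invariant $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V\subseteq E_+$ be the span of the sequences $(\ov\mu(n))_n$, and put $L_0(\sum_ic_i\ov{\mu_i})=\sum_ic_i\tau(\mu_i)$. We check that the right side is non-negative whenever the sequence on the left is eventually non-negative. This also shows that $L_0$ is well defined.

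Adding a multiple of $\delta_0$, we may assume that $\sum_ic_i=0$. Since $\tau$ is affine, we may then collect terms and assume that the combination is $\ov\mu-\ov\nu$. If $\ov\mu(n)\ge\ov\nu(n)$ for all large integers $n$, then $\ov{\mu\delta_1}(t)\ge\ov\nu(t)$ for all large real $t$. So $\tau(\mu)=\tau(\mu\delta_1)\ge\tau(\nu)$, as required.

Use the extension theorem to extend $L_0$ to a linear functional on $E_+$ that is non-negative on eventually non-negative sequences. We have $L_0(\mathsf T^k\ov\mu)=\tau(\mu\delta_{-k})=\tau(\mu)$. Hence $(L_0(\mathsf T^ks))_k$ is bounded for each $s\in E_+$. Applying a fixed Banach limit to this sequence defines an invariant functional $L$ with $L(\ov\mu)=\tau(\mu)$.

(ii) Only additivity needs proof. Let $X$ and $Y$ be independent with laws in $\cS$. Choose $\mu\in\cS$ dominating both laws, and take the corresponding $\nu$. The event in \eqref{eq:jump} is increasing, so the same bound holds for the pair $X,Y$. Fix $\eps>0$ and a large integer $M$, so that also $\PP[|X|\le M]$ and $\PP[|Y|\le M]$ exceed $1-\eps$. Then for all large $n$,
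\begin{align*}
 \PP[X+Y>n]&\ge(1-\eps)\big(\PP[X>n+M]+\PP[Y>n+M]\big),\\
 \PP[X+Y>n]&\le\PP[X>n-M]+\PP[Y>n-M]+\eps\,\ov\nu(n).
\end{align*}
Applying $L$ and using shift invariance, we get
\[
 (1-\eps)\big(\tau(X)+\tau(Y)\big)\le\tau(X+Y)\le\tau(X)+\tau(Y)+\eps\,\tau(\nu).
\]
Now let $\eps\to0$.
\end{proof}

We prove part (i) of Theorem~\ref{thm:C}. Let $\varphi$ be a monotone additive statistic, fix $\cS(\alpha,\beta)\subseteq\cS$, and take $m$ from Theorem~\ref{thm:A}. Let $N$ be a random variable with $\PP[N=n]=(1-q)q^n$, and put
\[
 \gamma=\sum_n\PP[N=n]\,\beta^n\in\cS,\qquad \gamma_k=\sum_n\PP[N\wedge k=n]\,\beta^n\in\cS(\alpha,\beta).
\]
Then $\gamma_k\le\gamma$, and so $\int\xi(\gamma_k)\,\dd m\le\varphi(\gamma)$ for all $k$. By \eqref{eq:elem},
\[
 \xi(\gamma_k)=K_a\big(\xi(\beta)\,(N\wedge k)\big)\ge0.
\]
This increases with $k$, and it tends to infinity if $a>0$, $\xi(\beta)>0$ and $q\,\ee^{a\xi(\beta)}\ge1$. By monotone convergence such pairs $(\xi,a)$ form a null set. Letting $q\to1$, we see that almost every pair with $a>0$ has $\xi(\beta)=0$.

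For such a pair $\xi(\delta_1)=0$, so $\xi=\xi_+$ by Lemma~\ref{lem:elem}(i). Then $\xi(\alpha)=0$, which contradicts $\xi(\beta)-\xi(\alpha)=1$. Thus $m(\{a>0\})=0$, and by symmetry $m(\{a<0\})=0$. So $\varphi$ is affine on each $\cS(\alpha,\beta)\subseteq\cS$, and hence on $\cS$.

The geometric sums of $\delta_1$ and $\delta_{-1}$ show that $\cS$ is heavy-tailed, so Theorem~\ref{thm:B} applies. The tail terms are affine by \eqref{eq:tails}. Lemma~\ref{lem:linear}(i) and its mirror image now give \eqref{eq:linear}.

\medskip

Part (ii) follows from Lemma~\ref{lem:linear}(ii) and its mirror image. Indeed, the left side of \eqref{eq:jump} is at most $2\,\PP[X>M]\,\PP[2X>n]$, so we can take $\nu$ to be the law of $2X$.

\medskip

For part (iii), let $\cS=\cS(\alpha,\beta)$ and suppose that all its monotone additive statistics are affine. We will show that the tails of $\beta^n$ grow more slowly than any exponential in $n$. Choose an integer $M$ with $\alpha([-M,0])\ge1/2$. For an integer $N\ge M+2$, let
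\[
 \rho=\frac1{2N}\beta^N+\Big(1-\frac1{2N}\Big)\delta_0.
\]
Every $(\xi,a)\in\Xi(\alpha,\beta)$ has $\xi(\rho)=\xi(\beta)/2\le1/2$, and so $\xi(\beta/(\alpha\rho))>0$. By Lemma~\ref{lem:separate} and \eqref{eq:cat}, there is $\eta\in\cS$ with $\alpha\rho\eta\le\beta\eta$. Put $\zeta=\beta\eta$ and $N'=N-1-M$. Since $\beta\ge\delta_1$, we have $\beta^N\eta\ge\delta_M\beta^{N'}\zeta$. Hence for all $t\in\R$,
\[
 \ov\zeta(t)\ge\ov{\alpha\rho\eta}(t)\ge\frac1{4N}\,\ov{\beta^N\eta}(t+M)\ge\frac1{4N}\,\ov{\beta^{N'}\zeta}(t).
\]
A pointwise inequality between tails is preserved by convolution. Iterating, we obtain $\ov{\beta^{jN'}\zeta}\le(4N)^j\,\ov\zeta$ for all $j$, and therefore
\[
 \ov{\beta^n\zeta}\le(4N)^{1+n/N'}\,\ov\zeta\qquad\text{for all }n\ge0.
\]

Given $k\ge1$ and $0<q<1$, choose $N$ so large that $q(4N)^{k/N'}<1$. Then $\gamma=\sum_n(1-q)q^n\beta^{kn}$ satisfies $\ov{\gamma\zeta}\le C\,\ov\zeta$ for some $C$. If $\zeta([-M',\infty))\ge1/2$, then
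\[
 \ov\gamma(t)\le2\,\ov{\gamma\zeta}(t-M')\le2C\,\ov{\zeta\delta_{M'}}(t).
\]
So $\gamma\in\cS$ by Lemma~\ref{lem:solid}. By symmetry, the geometric sums of $\alpha^k$ are also in $\cS$. If $\alpha^k\le\mu\le\beta^k$, then each geometric sum of $\mu$ lies between those of $\alpha^k$ and $\beta^k$, and so it belongs to $\cS$. This completes the proof of Theorem~\ref{thm:C}.

\section{Proof of Theorem~\ref{thm:D}}

We say that a solid semigroup $\cS$ has \emph{no heaviest tails} if for every $\mu\in\cS$ there is $\nu\in\cS$ such that, for each $k\ge1$,
\[
 \ov{\mu_+^k}(t)\le\ov\nu(t)\qquad\text{for all large }t,
\]
and if the mirror image of this condition also holds. This isolates the property of $\P^p$ behind the diagonal argument of \cite{FMT}. The next proposition does not assume that $\cS$ is heavy-tailed.

\begin{proposition}\label{prop:regular}
Let $\varphi$ be a monotone additive statistic on a solid semigroup $\cS$ with no heaviest tails. Then \eqref{eq:Pc} holds for all $\mu\in\cS$, and the integral converges absolutely.
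\end{proposition}

\begin{proof}
Let $X$ have law $\mu\in\cS$. We first show that $\varphi(X\wedge M)\to\varphi(X)$ as $M\to\infty$. We may assume that $X$ is unbounded above and, after a translation, that $\PP[X\ge0]\ge1/2$.

For $M>0$ with $\ov\mu(M)\le1/3$, let $\omega_M$ be the law on $[0,\infty)$ with tail $\ov{\omega_M}(t)=2\,\ov\mu(t\vee M)$ for $t\ge0$. Since $1-(1-s)^3\ge2s$ on $[0,1/3]$, we have $\omega_M\le\mu_+^3$, and in particular $\omega_M\in\cS$. Let $W$ have law $\omega_M$ and be independent of $X$. For $t\ge M$,
\[
 \PP[(X\wedge M)+W>t]\ge\PP[X\ge0]\,\PP[W>t]\ge\ov\mu(t),
\]
and for $t<M$ the left side is trivially at least $\ov\mu(t)$. Hence
\[
 \varphi(X\wedge M)\le\varphi(X)\le\varphi(X\wedge M)+\varphi(\omega_M).
\]

Take $\nu$ as in the hypothesis, fix $k$, and choose $T\ge0$ with $\ov{\mu_+^{3k}}\le\ov\nu$ on $[T,\infty)$. Then $\ov\nu(T)>0$. The tail of $\omega_M^k$ is at most $\ov\nu$ on $[T,\infty)$, and at most $2k\,\ov\mu(M)$ on $[0,T)$. So $\omega_M^k\le\nu_+$ once $M$ is large, and $\limsup_M\varphi(\omega_M)\le\varphi(\nu_+)/k$. Since $k$ is arbitrary, $\varphi(\omega_M)\to0$, which proves the claim.

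By the claim and its mirror image,
\[
 \varphi(X)=\lim_{M\to\infty}\lim_{M'\to\infty}\int K_b\big((X\wedge M)\vee(-M')\big)\,\dd\sigma(b).
\]
For fixed $M$, the integrands are at most $M$ and decrease to $K_b(X\wedge M)$. So this function is $\sigma$-integrable, with integral $\varphi(X\wedge M)$. As $M\to\infty$ it increases to $K_b(X)$ for $\sigma$-almost every $b$, and monotone convergence finishes the proof.
\end{proof}

We prove part (i) of Theorem~\ref{thm:D}. The semigroup $\P^w$ is solid because $w$ is monotone on each half-line. Given $\mu\in\P^w$, choose $T_k\ge0$ with $\int_{(T_k,\infty)}w\,\dd\mu_+^k\le2^{-k}$. Let $\nu$ be the sum over $k\ge1$ of the restrictions of $\mu_+^k$ to $(T_k,\infty)$, completed to a probability measure by an atom at $0$. Then $\nu\in\P^w$, and $\ov\nu\ge\ov{\mu_+^k}$ on $[T_k,\infty)$. With the symmetric construction, this shows that $\P^w$ has no heaviest tails. So every monotone additive statistic has the stated form, by Proposition~\ref{prop:regular}. The converse holds because each $K_b$ is monotone and additive wherever it is finite.

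For the last assertion, note that a measurable $f\ge0$ is integrable under every $\mu\in\P^w$ if and only if $f/w$ is bounded. Indeed, if $f(x_n)\ge2^nw(x_n)$, we can place mass $2^{-n}/w(x_n)$ at $x_n$ and the remaining mass at $0$. Thus $\P^w$ is heavy-tailed under the stated growth condition, and then $\sigma$ is concentrated at $0$ by Lemma~\ref{lem:sigma}. For the same reason, $\P^w\subseteq\P^1$ if and only if $|x|=O(w(x))$.

The construction of $\nu$ also works for a countable intersection of semigroups $\P^{w_j}$: choose $T_k$ to suit the first $k$ weights. Moreover, having no heaviest tails passes to increasing unions. So Proposition~\ref{prop:regular} also covers the Cram\'er class of \cite{FMT}, the laws with all moments of \cite{PST}, and the laws with a finite moment-generating function of \cite{MPST}.

\medskip

For part (ii) we use three standard facts about a subexponential law $H$ with tail $h$ \cite[Chapter~3]{FKZ}. First, $h(t+1)/h(t)\to1$. Second, a law on $[0,\infty)$ whose tail is asymptotic to a positive multiple of $h$ is subexponential. Third, for each $\eps>0$ there is $C$ such that $\ov{H^n}\le C(1+\eps)^nh$ for all $n$ (Kesten's bound).

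Any two laws in $\P[h]$ are dominated by a law on $[0,\infty)$ with tail $\min\{1,Ch\}$, and this law is subexponential. Kesten's bound and symmetry then show that $\P[h]$ is closed under convolution and under geometric sums. It is clearly solid, and it lies in $\P^1$ if and only if $\int_0^\infty h<\infty$.

Both $E_+$ and $E_-$ consist of the sequences that are $O(h(n))$. So their linear functionals are the maps $L(s)=\Lambda(s/h)$, with $\Lambda$ linear on $\ell^\infty$. If $\Lambda$ is non-negative on eventually non-negative sequences, then it vanishes on sequences that tend to $0$, and in particular on $\mathsf T(s/h)-(\mathsf Ts)/h$. Hence $L$ is invariant if and only if $\Lambda$ is a non-negative multiple of a Banach limit. By Theorem~\ref{thm:C}(i), every monotone additive statistic has the stated form.

For the converse it suffices to verify \eqref{eq:jump} with $\nu=H$. Let $\ov\mu\le Ch$ on $[0,\infty)$, and let $Z,Z'$ be independent with law $H$. Conditioning on each variable in turn, we see that the left side of \eqref{eq:jump} is at most $C^2\,\PP[Z>M,\,Z'>M,\,Z+Z'>n]$. For $n>2M$, this last probability is at most
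\[
 \ov{H^2}(n)-2\,\PP[Z\le M]\,h(n)=\big(2h(M)+o(1)\big)h(n).
\]
Since $h(M)\to0$, this proves \eqref{eq:jump}, and completes the proof of Theorem~\ref{thm:D}.

\section{Other semigroups}

\subsection{Semigroups that are not solid}\label{sec:nonsolid}

Call a semigroup $\cS_0$ \emph{directed} if it contains the point masses, and for each $\mu\in\cS_0$ there are $\alpha,\beta\in\cS_0$ with $\alpha\le\mu_-$ and $\mu_+\le\beta$. The laws that lie between two elements of $\cS_0$ then form a solid semigroup, which we call its \emph{hull}. The next proposition carries our descriptions over to directed semigroups.

\begin{proposition}\label{prop:hull}
The monotone additive statistics on a directed semigroup $\cS_0$ are exactly the restrictions of those on its hull $\cS$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a monotone additive statistic on $\cS_0$, and let $(G,\le_0)$ be the group of fractions of $\cS$ from Section~\ref{sec:A}. Every element of $G$ is bounded above by a fraction of elements of $\cS_0$. Suppose that $\mu,\nu\in\cS_0$ and $\nu/\mu\ge_0 1$. By \eqref{eq:cat} we have $\nu\eta\ge\mu\eta$ for some $\eta\in\cS$, and by iteration $\nu^n\eta\ge\mu^n\eta$. Choose $\alpha,\beta\in\cS_0$ with $\alpha\le\eta\le\beta$. Then $\nu^n\beta\ge\mu^n\alpha$ for all $n$, which implies $\varphi(\nu)\ge\varphi(\mu)$. So $\varphi$ defines a monotone homomorphism on the subgroup generated by $\cS_0$, and the extension theorem applies.
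\end{proof}

Let $\P^\psi_\pm$ be the semigroup of laws for which $\psi_+(\mu)=\lim_nn\,\ov\mu(n)$ and $\psi_-(\mu)=\lim_nn\,\un\mu(n)$ exist and are finite. The following answers the question raised in \cite[Section~6.2]{FMT}.

\begin{corollary}
The monotone additive statistics on $\P^\psi_\pm$ are exactly the maps $c_+\psi_+-c_-\psi_-$ with $c_+,c_-\ge0$.
\end{corollary}

\begin{proof}
The semigroup is directed, and its hull is $\P[h]$ for the subexponential tail $h(t)=1/(1+t)$, which is not integrable. Apply Proposition~\ref{prop:hull} and Theorem~\ref{thm:D}(ii), and recall that Banach limits extend the ordinary limit.
\end{proof}

Directedness cannot be dropped. It is observed in \cite{FMT} that on the sub-semigroup where $\psi_+=\psi_-$, the map $g\circ\psi_+$ is a monotone additive statistic for every additive $g\colon\R\to\R$. If $g$ is discontinuous, this map is unbounded on $\{\psi_+\le1\}$. Tail statistics are bounded on this set, so \eqref{eq:split} fails.

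\subsection{Finitely generated semigroups}

Proposition~\ref{prop:regular} and Lemma~\ref{lem:sigma} show that a heavy-tailed solid semigroup with no heaviest tails has no non-zero tail statistics. Finitely generated semigroups behave in the opposite way.

\begin{proposition}\label{prop:fg}
If $\cS(\alpha,\beta)$ is heavy-tailed, then it has a right tail statistic $\tau$ with $\tau(\beta)=1$. Consequently, every finitely generated solid semigroup has a monotone additive statistic that is not a multiple of the expectation.
\end{proposition}

\begin{proof}
The laws $\alpha^i\beta^j\delta_x$, with $i,j\ge0$ and $x\in\R$, form a directed semigroup whose hull is $\cS(\alpha,\beta)$. We claim that $\alpha^i\beta^j\delta_x\le\alpha^{i'}\beta^{j'}\delta_{x'}$ implies $j\le j'$.

Suppose that $j>j'$, and put $k=j'+1$ and $\zeta=\beta^k$. Then $\alpha^i\delta_{x-x'}\beta\,\zeta\le\zeta$. Iterating $7k$ times gives $\rho\,\zeta^8\le\zeta$ for some law $\rho$. Choose $M>0$ with $\rho([-M,\infty))\ge1/2$. For large $t$,
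\[
 \ov\zeta(t)\ge\tfrac12\,\ov{\zeta^8}(t+M)\ge2\,\ov\zeta(t+M).
\]
So the tail of $\zeta$ decays exponentially, and some $K_b$ with $b>0$ is finite on $\cS(\alpha,\beta)$. This contradiction proves the claim.

Thus $\alpha^i\beta^j\delta_x\mapsto j$ is a well defined monotone additive statistic. It extends to the hull by Proposition~\ref{prop:hull}. In the decomposition \eqref{eq:split} of the extension we have $c=0$ and $\tau_-(\beta)=0$, so $\tau_+(\beta)=1$. For the last assertion, recall that a semigroup that is not heavy-tailed carries some $K_b$ with $b\ne0$.
\end{proof}

\subsection{Tail statistics that are not affine}\label{sec:nonaffine}

We construct heavy-tailed solid semigroups inside $\P^1$ that have non-zero elementary statistics with exponents $1$ and $\infty$. For $n\ge2$ let $x_n=2^{(n!)^2}$. Take either $b_n=1$ for all $n$, or $b_n=\log x_n$ for all $n$. Put
\[
 s_n=\frac{2\log x_n+b_n}{x_n},\qquad T_n=nx_n,\qquad \chi_n(Y)=\E\big[\ee^{s_n(Y\wedge T_n)}\big].
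\]
Since $s_n\to0$, Fatou's lemma gives $\liminf_n\chi_n(Y)\ge1$. Let $\cS$ consist of the laws of the integrable $Y$ such that $\log\chi_n(Y)=O(b_n)$ and
\[
 \lim_n\ee^{js_nT_n}\,\PP[Y>T_n/j]=0\qquad\text{for every }j\ge1.
\]
The last condition is preserved by sums. For independent $Y$ and $Y'$ with laws in $\cS$, the truncation has no effect unless one of them exceeds $T_n/2$, and so
\begin{multline*}
 |\chi_n(Y+Y')-\chi_n(Y)\chi_n(Y')|\\
 \le\ee^{2s_nT_n}\big(\PP[Y>T_n/2]+\PP[Y'>T_n/2]\big)\longrightarrow0.
\end{multline*}
Hence $\cS$ is a semigroup. It is solid, because $\chi_n$ is monotone and $\chi_n(Y_+)\le\chi_n(Y)+1$. For a free ultrafilter $\mathcal U$, the map
\[
 \xi(Y)=\lim_{n\to\mathcal U}\frac{\log\chi_n(Y)}{b_n}
\]
is a monotone additive statistic on $\cS$ that vanishes on $\P_c$. Each $\chi_n$ is affine. So $\xi$ is elementary, with exponent $1$ for the first choice of $b_n$ and exponent $\infty$ for the second.

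Let $X$ equal $x_n$ with probability $x_n^{-2}$ for each $n\ge2$, and $0$ otherwise. Then $X$ is integrable and has no finite exponential moment of positive order. For $n>j$,
\[
 \ee^{js_nT_n}\,\PP[X>T_n/j]\le x_n^{3jn}\cdot2x_n^{-2(n+1)^2}\longrightarrow0.
\]
Since also $s_nx_{n-1}\to0$, we get $\chi_n(X)=1+\ee^{b_n}+o(1)$. Thus the laws of $X$ and $-X$ are in $\cS$, which is therefore heavy-tailed. Moreover $\xi(X)$ equals $\log(1+\ee)$ in the first case and $1$ in the second. As $\xi(X)>0$, formula \eqref{eq:elem} shows that $\xi$ is not affine.

\section{Open questions}

We close with some questions that our results leave open.
\begin{itemize}
\item Which heavy-tailed solid semigroups have no non-zero tail statistics? Having no heaviest tails is sufficient, and by Proposition~\ref{prop:fg} not being finitely generated is necessary. By Theorem~\ref{thm:B}, an intrinsic criterion would identify all solid semigroups on which the expectation is unique.
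\item Is there a formula for the elementary statistics with non-zero exponent? Those in Section~\ref{sec:nonaffine} are limits of truncated cumulant-generating functions, and we do not have a list of all of them.
\item What is the analogue of Theorem~\ref{thm:B} in $\R^d$, where the tail terms can also detect dependence between the coordinates?
\end{itemize}

\end{document}
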